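# Sharp bounds on the holographic complexity of hairy hyperbolic black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the late time growth rate $\Gamma$ of the Wheeler-DeWitt action for static hyperbolic black holes in Einstein-Maxwell-scalar theories in $d+1\ge4$ dimensions. Wang and Ren found that the neutral hairy black holes of one solvable dilaton model violate the Lloyd bound $\Gamma\le 2M$. We prove that this happens for every scalar potential: $\Gamma\ge 2M+2D/d$, where $D>0$ is the integrated squared gradient of the scalars. Charged black holes obey $\Gamma\ge (dM+D)/(d-1)-\mu Q$. For potentials with a superpotential, and under a boundary condition that includes unsourced scalars, we prove the upper bound $\Gamma<(d-1)TS-(d-2)(M-\mu Q)$, of the form conjectured by Liu, Lü, Ma and Tan. All three bounds are sharp in every dimension. The proofs use neither an explicit solution nor a Kasner form of the singularity.

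## 1 Introduction

The interior of an eternal black hole keeps growing long after boundary entanglement entropies have saturated. Quantum complexity has been proposed as the boundary quantity that records this growth [1]. The complexity=action (CA) conjecture [2] identifies it with the action of the Wheeler-DeWitt (WDW) patch,

$$\mathcal C_A=\frac{I_{\rm WDW}}{\pi},\qquad \Gamma\equiv\lim_{t\to\infty}\frac{dI_{\rm WDW}}{dt}.\tag{1.1}$$

A Schwarzschild-AdS (SAdS) black hole of positive mass has $\Gamma=2M$. This saturates the proposed limit $\Gamma\le2M$, known as the Lloyd bound [2, 3].

Wang and Ren [4] computed $\Gamma$ for the hyperbolic members of the Gao-Zhang family of dilaton black holes [5, 6] in four and five bulk dimensions. They found that the dilaton raises the growth rate, whereas it lowers the rate for spherical horizons [7]. In particular, their neutral hairy black holes always violate the Lloyd bound. The calculation relies on the exact solution, so it does not tell us whether the effect belongs to this model or to hyperbolic horizons in general.

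Several other works are close to this question. Yang [8] proved the Lloyd bound under the strong energy condition when the matter lies outside the horizon. Fan and Guo [9] reduced $\Gamma$ to boundary terms for static solutions, and noted that hyperbolic examples violate every bound proportional to $M$. Liu, Lü, Ma and Tan [10] conjectured that hyperbolic black holes satisfy $0\le\Gamma\le2P_{\rm th}\Delta V_{\rm th}$, with $V_{\rm th}$ the thermodynamic volume, and checked this on exact solutions. For planar hairy black holes, the rate was related to the Kasner interior in [11, 12], and its comparison with different definitions of energy was studied in [13].

Here we treat all static hyperbolic black holes with neutral scalar hair and electric charges at once. Let $D=\int\sqrt{-g}\,|\partial_r\phi|^2dr$, where $r$ is the areal radius and the integral covers the exterior and the interior. Our results are the following.

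- **Neutral hair always violates the Lloyd bound.** For any potential and any number of scalars,
$$\Gamma\ge2M+\frac2d\,D .$$
Thus $\Gamma=2M$ holds only for SAdS black holes with $M\ge0$.
- **Charged black holes obey a universal lower bound.** For any potential and gauge couplings,
$$\Gamma\ge\frac{dM+D}{d-1}-\mu Q .$$
- **A thermodynamic bound replaces the Lloyd bound.** If the potential has a superpotential and the boundary condition (3.13) holds, then
$$\Gamma<(d-1)TS-(d-2)(M-\mu Q)=2P_{\rm th}V_{\rm th}.$$
- **The bounds are sharp.** The constant $2/d$ is optimal, the second bound is attained, and the ratio of the two sides of the third comes arbitrarily close to one.

The ingredients are known: the boundary formula of [9], the radially conserved quantity of [14], and the use of a superpotential to complete a square, familiar from positive energy and no-hair theorems [15, 16]. What is new is the set of general inequalities and their sharpness.

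Section 2 sets up the field equations and integrates one of them. Section 3 evaluates the WDW action and proves the bounds. Section 4 compares them with the exact solutions and discusses the time dependence. Appendix A analyzes the end of the interior, and appendix B constructs solutions that test the lower bounds.

## 2 The Einstein-Maxwell-scalar system and its hyperbolic black holes

We set $16\pi G_N=L=1$, take $d\ge3$, and quote extensive quantities per unit volume of the hyperbolic space. The bulk action is

$$I_{\rm bulk}=\int d^{d+1}x\sqrt{-g}\left(R-\frac12G_{ij}\,\partial\phi^i\!\cdot\partial\phi^j-V(\phi)-\frac14Z_{IJ}(\phi)F^I\!\cdot F^J\right).\tag{2.1}$$

All couplings are smooth, $G_{ij}$ is a complete Riemannian metric, and $Z_{IJ}$ is positive definite. The vacuum $\phi=0$ is a critical point of $V$ with $V(0)=-d(d-1)$. Norms and gradients in field space are taken with $G_{ij}$.

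We consider solutions

$$ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma^2,\qquad \phi=\phi(r),\qquad A^I=A^I_t(r)\,dt,\tag{2.2}$$

where $d\Sigma^2$ is the unit hyperbolic metric in $d-1$ dimensions. Using the areal radius as a coordinate loses nothing. By the Raychaudhuri equation, $r$ is a concave function of the affine parameter on radial null geodesics. Since it increases near the boundary, it increases everywhere.

At large $r$ we require

$$N\to1,\qquad f/r^2\to1,\qquad |\phi|+r|\phi'|=O(r^{-\delta}),\quad\delta>\frac{d-2}{2}.\tag{2.3}$$

The condition on $\delta$ is the strict unitarity bound.

The event horizon $r_+$ is the largest zero of $f$ and is assumed regular and nondegenerate. Its temperature and entropy are $T=Nf'(r_+)/4\pi$ and $S=4\pi r_+^{d-1}$. The *interior* is the largest interval $(r_s,r_+)$ on which the solution is smooth and $f<0$. Its end $r_s\ge0$ may be a Cauchy horizon or a singularity of any kind. A subscript $s$ denotes the limit $r\to r_s$.

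The Maxwell equations give $A_t'=Nr^{1-d}Z^{-1}Q$, with constant charges $Q$. Define

$$\rho=\frac{Q^TZ^{-1}Q}{2r^{2d-2}},\qquad \Psi(r)=Q\cdot\big(A_t(\infty)-A_t(r)\big)=2\int_r^\infty Nx^{d-1}\rho\,dx .\tag{2.4}$$

Then $\Psi$ is nonincreasing, and $\Psi(r_+)=\mu Q$, where $\mu$ is the chemical potential and a sum over gauge fields is understood. We also introduce

$$h=-r^{d-2}Nf,\qquad \kappa=\frac{r^{d-1}}{N}(N^2f)',\qquad J=\kappa+2h=-\frac{r^{d+1}}{N}\left(\frac{Nh}{r^d}\right)'.\tag{2.5}$$

In the interior $h>0$. At the horizon $h=0$ and $J=TS$.

With $x$ any direction along $\Sigma$, the Ricci tensor is given by

$$Nr^{d-1}R^t{}_t=-\frac{\kappa'}2,\qquad Nr^{d-1}R^x{}_x=h'-(d-2)Nr^{d-3},\qquad R^r{}_r-R^t{}_t=\frac{(d-1)fN'}{rN}.$$

The Einstein equations are $R^r{}_r-R^t{}_t=\frac12f|\phi'|^2$, $R^x{}_x=(V+\rho)/(d-1)$ and $R^x{}_x-R^t{}_t=\rho$. They become

$$N'=\frac{rN|\phi'|^2}{2(d-1)},\tag{2.6}$$

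$$h'=\frac{Nr^{d-1}(V+\rho)}{d-1}+(d-2)Nr^{d-3},\tag{2.7}$$

$$J'=-\Psi'+2(d-2)Nr^{d-3}.\tag{2.8}$$

The scalar equation is

$$\nabla_r(rh\phi')=-Nr^{d-1}\nabla(V+\rho),\tag{2.9}$$

where $\nabla_r$ is the covariant derivative along the curve $\phi(r)$. By (2.6), $N$ is nondecreasing and $0<N\le1$. By (2.8), $J$ is increasing.

Equation (2.8) is the radial conservation law of [14], and it does not contain $V$. To integrate it, we define

$$D(r)=\int_r^\infty Nx^{d-1}|\phi'|^2dx=2(d-1)\int_r^\infty x^{d-2}N'dx,\qquad B(r)=D(r)+2(d-1)Nr^{d-2}.\tag{2.10}$$

The integral converges by (2.3). Differentiating, and using $D(r)\ge2(d-1)r^{d-2}(1-N)$, we find

$$B'=2(d-1)(d-2)Nr^{d-3}>0,\qquad 0\le B-2(d-1)r^{d-2}\le D(r).\tag{2.11}$$

Since $B$ is positive and increasing, $B_s$ is finite. Hence

$$D\equiv D(r_s)\le B_s<\infty,$$

with $D=B_s$ if $r_s=0$. The quantity $D$ vanishes only when there is no hair.

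Now (2.8) integrates to

$$(d-1)J=dM+B-(d-1)\Psi,\tag{2.12}$$

with a constant $M$. At large $r$ this gives $NJ=2r^{d-2}+dM/(d-1)+o(1)$. Integrating $(N^2f/r^2)'=NJ/r^{d+1}$, we obtain

$$-g_{tt}=r^2-1-\frac{M}{(d-1)r^{d-2}}+o(r^{2-d}).\tag{2.13}$$

So $M$ is the conformal mass, with the same zero point as in [4]. It is the energy when the scalar boundary conditions preserve the AdS symmetry [17]. For other boundary conditions, our inequalities refer to the $M$ in (2.13).

At the horizon, (2.12) becomes

$$(d-1)(TS+\mu Q)=dM+B(r_+).\tag{2.14}$$

## 3 Complexity growth from the CA conjecture

### 3.1 The action of the WDW patch

We use the action of [18], with affinely parametrized null boundaries and the null counterterm with length scale $\ell$. As in [4], no Maxwell boundary term is added. The boundary times are $t_L=t_R=t/2$.

We cut the interior off at $r=\epsilon>r_s$. At large enough $t$, the past null boundaries meet at a radius $r_m$, which tends to $r_+$ according to

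$$\frac{dr_m}{dt}=-\frac{Nf}{2}\bigg|_{r_m}=\frac{h}{2r^{d-2}}\bigg|_{r_m}.\tag{3.1}$$

The terms at the ultraviolet cutoff, the joints on $r=\epsilon$, and the counterterms on the future null boundaries do not depend on $t$. Four terms remain.

By the $tt$ Einstein equation, the on-shell Lagrangian is $2R^t{}_t+2\rho$. Its product with $Nr^{d-1}$ is $-(\kappa+\Psi)'$, and therefore

$$\frac{dI_{\rm bulk}}{dt}=(\kappa+\Psi)\big|_\epsilon-(\kappa+\Psi)\big|_{r_m}.$$

The Gibbons-Hawking-York term on $r=\epsilon$ gives

$$\frac{dI_{\rm surf}}{dt}=2\sqrt{-f}\,\big(N\sqrt{-f}\,r^{d-1}\big)'\Big|_\epsilon=2(d-1)h(\epsilon)-\kappa(\epsilon).$$

Let $\beta$ normalize the null normals. The past joint and the counterterms on the two past null boundaries are

$$I_{\rm joint}=-2r^{d-1}\log\frac{N^2|f|}{\beta^2}\bigg|_{r_m},\qquad I_{\rm ct}=4(d-1)\int_{r_m}^{r_{\rm max}}r^{d-2}\log\frac{(d-1)\ell\beta}{Nr}\,dr .$$

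We differentiate these with (3.1) and add the four terms. Both $\kappa$ and $\beta$ cancel, leaving

$$\frac{dI_{\rm WDW}}{dt}=2(d-1)h(\epsilon)+\Psi(\epsilon)-\mathcal F(r_m),\qquad \mathcal F=\Psi+(d-1)h\log\frac{(d-1)^2\ell^2|f|}{r^2}.\tag{3.2}$$

At late times $\mathcal F(r_m)\to\mu Q$, and we recover the formula of [9],

$$\Gamma=\lim_{\epsilon\to r_s}\Gamma(\epsilon),\qquad\Gamma(\epsilon)=2(d-1)h(\epsilon)+\Psi(\epsilon)-\mu Q\ \ge0 .\tag{3.3}$$

If $r_s=r_-$ is a Cauchy horizon, the uncut patch has a future tip at a radius $r_1$ that tends to $r_-$. The same calculation gives $dI_{\rm WDW}/dt=\mathcal F(r_1)-\mathcal F(r_m)$. This tends to $\Psi(r_-)-\mu Q$, in agreement with (3.3). We take (3.3) as the definition of $\Gamma$ for every type of end.

By (2.7), $\Gamma'(r)=2Nr^{d-1}V+B'$, so the limit exists in $[0,\infty]$ whenever $V$ is bounded above. We do not need to assume this. The lower bounds below hold for the lower limit of $\Gamma(\epsilon)$, and the upper bounds hold for the upper limit.

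### 3.2 Lower bound for neutral hyperbolic black holes

We first compare $h$ with $J$ in the interior. This step is valid with or without charge.

**Lemma.** *We have*

$$\liminf_{r\to r_s}h\ \ge\ \frac1d\max(J_s,0).\tag{3.4}$$

*If $J_s>0$, the interior ends at a spacelike curvature singularity.*

*Proof.* For $J_s\le0$ the claim is just $h>0$. Suppose $J_s>0$. Integrating (2.5) from the horizon gives

$$h(r)=\frac{r^d}{N(r)}\int_r^{r_+}\frac{N(x)J(x)}{x^{d+1}}\,dx .\tag{3.5}$$

In the integrand, $N(x)\ge N(r)$ and $J(x)\ge J_s$. Therefore

$$h(r)\ge\frac{J_s}{d}\left(1-\frac{r^d}{r_+^d}\right).\tag{3.6}$$

This proves (3.4) if $r_s=0$. If $r_s>0$, appendix A shows that $h\to\infty$.

In both cases $-f=h/(Nr^{d-2})\to\infty$, so the sectional curvature $-(1+f)/r^2$ diverges. The tortoise coordinate $\int r^{d-2}dr/h$ converges at $r_s$, so the singularity is spacelike. $\square$

For a neutral black hole $\Psi=0$. Equations (3.3), (3.4) and (2.12) then give

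$$\Gamma\ge\frac{2(d-1)}{d}J_s=2M+\frac2dB_s .$$

We have $B_s\ge D$. Integrating (2.8) with $N\le1$ also gives $J_s\ge TS-2r_+^{d-2}$. We conclude that, for any potential,

$$\boxed{\ \Gamma\ \ge\ 2M+\frac2d\,D,\qquad\qquad\Gamma\ \ge\ \frac{2(d-1)}{d}\left(TS-2r_+^{d-2}\right).\ }\tag{3.7}$$

Every neutral hairy hyperbolic black hole thus violates the Lloyd bound strictly. Without hair the solution is SAdS, with $h=M/(d-1)+r^{d-2}-r^d$ and $\Gamma=\max(2M,0)$. So SAdS has the smallest growth rate at its mass, and $\Gamma=2M$ holds only for SAdS with $M\ge0$.

A vanishing growth rate, which was found in [4] for $\alpha^2<1/3$, requires $M\le-D/d$. Conversely, if a neutral hairy black hole has $M\ge0$, then $J_s>0$. It has no Cauchy horizon, and its complexity keeps growing.

### 3.3 Lower bound for charged hyperbolic black holes

If $\Psi_s=\infty$, then $\Gamma=\infty$ by (3.3). Otherwise, since $2(d-1)/d>1$, the lemma gives

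$$\Gamma\ge\Psi_s-\mu Q+\frac{2(d-1)}d\max(J_s,0)\ \ge\ J_s+\Psi_s-\mu Q .\tag{3.8}$$

The last expression can be evaluated from (2.12), or by integrating (2.8):

$$J_s+\Psi_s-\mu Q=\frac{dM+B_s}{d-1}-\mu Q=TS-2(d-2)\int_{r_s}^{r_+}Nr^{d-3}dr .\tag{3.9}$$

Therefore, for any $V$ and $Z_{IJ}$,

$$\boxed{\ \Gamma\ \ge\ \frac{dM+D}{d-1}-\mu Q,\qquad\qquad\Gamma\ \ge\ TS-2r_+^{d-2}.\ }\tag{3.10}$$

The second inequality needs only the temperature and the entropy. It shows that $\Gamma>0$ whenever $2\pi Tr_+>1$, whatever the causal structure of the interior.

### 3.4 Upper bound

An upper bound needs an assumption on $V$, because appendix B gives black holes with the same exterior and arbitrarily large $\Gamma$. We assume the form that appears in the positive energy theorem [15],

$$V=2(d-1)^2|\nabla W|^2-d(d-1)W^2,\qquad W(0)=1,\tag{3.11}$$

with a globally defined $C^2$ superpotential $W$. Then $\nabla W(0)=0$. Define

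$$X=rW\phi'+2(d-1)\nabla W,\qquad Y=r^d\left(r^2W^2|\phi'|^2-4(d-1)^2|\nabla W|^2\right).\tag{3.12}$$

Our boundary condition is

$$\liminf_{r\to\infty}Y\ge0 .\tag{3.13}$$

It holds if $\delta>d/2$ in (2.3), because then $Y\to0$. This covers unsourced scalars in standard quantization with masses above the Breitenlohner-Freedman bound. It also holds if $X\equiv0$, which is the case for the solutions of [4].

Consider the function

$$E=2(d-1)\left[h+Nr^{d-2}(r^2W^2-1)\right].$$

Using (2.6) and (2.7), and then (3.11), we find

$$\begin{aligned}E'&=Nr^{d-1}\left[2V+2d(d-1)W^2+4(d-1)rW\,\phi'\!\cdot\nabla W+(r^2W^2-1)|\phi'|^2\right]-\Psi'\\&=Nr^{d-1}\left(|X|^2-|\phi'|^2\right)-\Psi' .\end{aligned}\tag{3.14}$$

Next we relate $E$ at infinity to the mass. Let $\sigma=rN'/N$, so that $J=(d-\sigma)h-rh'$. Eliminating $h'$ with (2.7) and expressing $h$ through $E$ gives

$$(d-1)J=\frac{d-\sigma}2E+(d-1)(2-\sigma)Nr^{d-2}+\frac N2Y-Nr^d\rho .\tag{3.15}$$

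As $r\to\infty$, the quantities $r^{d-2}\sigma$, $r^{d-2}(1-N)$ and $r^d\rho$ vanish. Also $(d-1)(J-2r^{d-2})\to dM$. So (3.13) implies $\limsup E\le2M$.

Integrating (3.14) from $\epsilon$ to infinity now gives

$$E(\epsilon)+\Psi(\epsilon)\le2M+D(\epsilon)-\int_\epsilon^\infty Nr^{d-1}|X|^2dr .$$

In terms of the growth rate, this reads

$$\Gamma(\epsilon)\le2M-\mu Q+B(\epsilon)-2(d-1)Nr^dW^2\Big|_\epsilon-\int_\epsilon^\infty Nr^{d-1}|X|^2dr,\tag{3.16}$$

with equality if $Y\to0$. Dropping the last two terms, we obtain $\Gamma\le2M-\mu Q+B_s$. By (2.11) we have $B_s<B(r_+)$, and (2.14) gives $B(r_+)$. Under the assumptions (3.11) and (3.13), we conclude that

$$\boxed{\ \Gamma\ <\ (d-1)TS-(d-2)(M-\mu Q),\qquad\qquad\Gamma\ \le\ 2M-\mu Q+D\quad\text{if }r_s=0 .\ }\tag{3.17}$$

The thermodynamic volume is fixed by the Smarr relation

$$(d-2)M=(d-1)TS+(d-2)\mu Q-2P_{\rm th}V_{\rm th},$$

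so the first inequality is $\Gamma<2P_{\rm th}V_{\rm th}$. This is the conjecture of [10] for a single horizon when their "volume of the singularity" vanishes. Equation (3.16) further allows us to subtract the nonnegative term $2(d-1)Nr^dW^2$ at the singularity.

With two horizons, their conjecture follows even without a superpotential. On the inner horizon, $TS$ and $\mu Q$ in the Smarr relation are replaced by $J(r_-)$ and $\Psi(r_-)$. Equation (2.12) then gives $2P_{\rm th}V^\pm_{\rm th}=2M+B(r_\pm)-\Psi(r_\pm)$, and hence

$$2P_{\rm th}\Delta V_{\rm th}-\Gamma=B(r_+)-B(r_-)>0 .\tag{3.18}$$

## 4 Conclusion and discussion

### 4.1 The dilaton black holes in general dimension and the sharpness of the bounds

For a neutral black hole that satisfies the assumptions of section 3.4 and whose interior reaches $r=0$, our results combine into

$$\frac2d\,D\ \le\ \Gamma-2M\ \le\ D .\tag{4.1}$$

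The Lloyd bound is therefore exceeded by an amount comparable to the amount of hair. We now show that the Gao-Zhang solutions fill this interval. Growth rates of related dilaton black holes in general dimension were computed in [10]; our purpose here is to test the bounds.

Let

$$p=d-2,\qquad\gamma=\frac{(d-1)\alpha^2}{2p+(d-1)\alpha^2},\qquad\gamma_*=\frac{p}{2(d-1)} .$$

The model has one scalar and $Z=e^{-\alpha\phi}$. Its potential [5, 6] has the form (3.11) with

$$W=(1-\gamma)\,e^{\alpha\phi/2}+\gamma\,e^{-p\phi/((d-1)\alpha)} .$$

Write $y$ for the radial coordinate of [6], and set $H=1-b/y^p$. In our variables the solution is

$$\begin{gathered}r=yH^{\gamma/p},\qquad e^{\alpha\phi}=H^{2\gamma},\qquad N^2f=r^2-\left(1+\frac c{y^p}\right)H^{1-2\gamma},\\ \frac1N=W=H^{\gamma-1}\big(\gamma+(1-\gamma)H\big),\qquad\Psi=\frac{2(d-1)(1-\gamma)bc}{y^p}.\end{gathered}\tag{4.2}$$

Differentiating $NW=1$ and using (2.6) gives $X\equiv0$. From (2.13), (2.11) and (2.5) we obtain

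$$\begin{gathered}M=(d-1)\big(c-(1-2\gamma)b\big),\qquad B=2(d-1)(y^p-\gamma b),\\ h=\big(\gamma+(1-\gamma)H\big)\left(y^p+c-y^dH^{\gamma/\gamma_*-1}\right).\end{gathered}\tag{4.3}$$

Take $b>0$, $c\ge0$ and $\gamma\ge\gamma_*$. Then $h$ has at most one zero $y_+$, because $(y^p+c)/y^d$ decreases and $H^{\gamma/\gamma_*-1}$ does not. The interior ends at $H=0$, where $r=0$. Equation (3.3) gives

$$\Gamma=2M-\mu Q+D-\begin{cases}(d-2)\,b^{d/p},&\gamma=\gamma_*,\\ 0,&\gamma>\gamma_*,\end{cases}\qquad D=2(d-1)(1-\gamma)b .\tag{4.4}$$

For $d=3$ and $d=4$, this reproduces the single-horizon results of [4], whose five-dimensional parameters $b^2,c^2$ are our $b,c$. The accelerating dilaton term found there is exactly $D$. The extra term at the critical coupling is the limit of $2(d-1)Nr^dW^2$ in (3.16).

We draw four consequences.

- **The constant $2/d$ is optimal.** For $c=0$ and $\gamma=\gamma_*$, the horizon is at $y_+=1$ and $0<b<1$. Then $D=db$ and
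$$\frac{\Gamma-2M}{D}=1-\frac{d-2}{d}\,b^{2/p},$$
which takes every value in $(2/d,1)$. Appendix B shows that $2/d$ remains optimal among black holes of positive mass.

- **Both upper bounds are sharp.** For $\gamma>\gamma_*$, the second inequality in (3.17) is an equality. If also $c=0$, every $H_+=H(y_+)\in(0,1)$ gives a black hole, with $y_+^2=H_+^{1-\gamma/\gamma_*}$ and $b=y_+^p(1-H_+)$. Then
$$\frac{\Gamma}{2P_{\rm th}V_{\rm th}}=\frac{\gamma(1-H_+)}{\gamma+(1-\gamma)H_+}\ \longrightarrow\ 1\qquad\text{as }H_+\to0 .$$

- **No function of the mass alone bounds $\Gamma$ from above.** For $c=0$ and $\gamma=1/2$, we have $M=0$, while $\Gamma=(d-1)b$ is unbounded. In particular, subtracting a finite ground state energy does not restore the Lloyd bound.

- **The charged violation has an exact criterion.** For $\gamma>\gamma_*$ we have $\Gamma-2M=D\,(1-c/y_+^p)$. The Lloyd bound is violated exactly when $c<y_+^{d-2}$. For $d=3$ this agrees with the ratio computed in section 4.2.1 of [4], although the first two cases listed below that ratio appear to be interchanged.

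Appendix B completes the list by showing that the first bound in (3.10) is attained, and that the coefficient of $TS$ in the second is optimal.

### 4.2 Time dependence and open questions

Suppose that the singularity is spacelike and $\Gamma$ is finite. Then (3.2) gives

$$\frac{dI_{\rm WDW}}{dt}-\Gamma=(d-1)h(r_m)\log\frac{r_m^2}{(d-1)^2\ell^2|f(r_m)|}-\big(\Psi(r_m)-\mu Q\big).\tag{4.5}$$

As $r_m\to r_+$, the first term is positive and of order $(r_+-r_m)\,|\log(r_+-r_m)|$. The second is only of order $r_+-r_m$. The rate therefore approaches $\Gamma$ from above for every $\ell$, as was found for SAdS in [19] and numerically in [4]. The lower bounds (3.7) and (3.10) then hold for $dI_{\rm WDW}/dt$ itself at all sufficiently late times.

The accelerating effect of the dilaton is thus a consequence of the negative curvature of the horizon, which fixes the sign of $B$ in (2.12). It does not depend on the potential. The bound (3.7) also applies to the hairy black holes that describe phase transitions of Rényi entropies and are known only numerically [20].

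Our proofs do not cover charged scalars, magnetic charges, a Maxwell boundary term, or hair that varies along the horizon. It would be interesting to know which of the bounds survive in those cases. Since the thermodynamics of hyperbolic black holes determines Rényi entropies, one may also ask for a field theory derivation of (3.17).

## A The end of the interior

We complete the proof of the lemma. Suppose that $J_s>0$ and $r_s>0$. Since $N$ is monotonic, it has a limit $N_s\ge0$.

Assume first that $N_s>0$. By (2.6), $|\phi'|^2$ is integrable near $r_s$, so the curve $\phi(r)$ has finite length there. The field space is complete, so $\phi$ converges. Hence $V$, $\rho$ and their gradients stay bounded.

By (2.7), $h$ then has a finite limit, which is positive by (3.6). By (2.9), $|rh\phi'|$ stays bounded. The variables $(N,h,\phi,\phi')$ thus remain in a compact set on which the system (2.6), (2.7), (2.9) is regular. The solution extends beyond $r_s$ with $h>0$, contradicting the definition of $r_s$.

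Therefore $N_s=0$. The integral in (3.5) tends to a positive number, while its prefactor $r^d/N$ diverges. Hence $h\to\infty$, as claimed.

## B Solutions that test the lower bounds

We use the standard method of reconstructing the couplings from the metric, reviewed in appendix A of [6]. Start from (4.2) with $b>0$ and $\gamma>\gamma_*$. Fix $r_1<r_+$ and modify $N$ or $\Psi$ smoothly for $r<r_1$. We keep $N'>0$, and we keep $\Psi'<0$ in the charged case.

The remaining functions are defined in the following order:

1. $\phi$ from (2.6), with $\phi'>0$;
2. $J$ from (2.12);
3. $h$ from (3.5);
4. $Z$ from (2.4), in the charged case;
5. $V$ from (2.7).

The Einstein and Maxwell equations then hold. The scalar equation follows from the Bianchi identity, because $\phi'\neq0$.

In the cases below, $\sigma=rN'/N$ tends to a constant $\sigma_0\in(0,d)$ as $r\to0$. Then $\phi$ maps $(0,\infty)$ diffeomorphically onto $(-\infty,0)$. So $V$ and $Z$ are smooth functions of $\phi$, and they agree with the original couplings for $\phi\ge\phi(r_1)$. The exterior, and with it $M$, $T$, $S$ and $\mu Q$, is unchanged. Applying l'Hôpital's rule to (3.5) gives

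$$h_s=\frac{J_s}{d-\sigma_0}.\tag{B.1}$$

**Neutral case.** Take $c=0$ and $\gamma>1/2$, so that $M>0$. Choose $\sigma$ to equal any prescribed $\sigma_0\in(0,d)$ near $r=0$. Then $J\ge J_s=(dM+D)/(d-1)>0$, so $h>0$ on $(0,r_+)$. By (B.1),

$$\Gamma=\frac{2(dM+D)}{d-\sigma_0},\qquad\frac{\Gamma-2M}{D}-\frac2d=\frac{2\sigma_0}{d(d-\sigma_0)}\left(1+\frac{dM}{D}\right).\tag{B.2}$$

Here $D\ge D(r_+)$, which is a fixed positive number. Letting $\sigma_0\to0$ shows that $2/d$ is optimal at positive mass. Letting $\sigma_0\to d$ makes $\Gamma$ arbitrarily large with a fixed exterior, so the upper bound cannot hold for all potentials.

**Charged case.** Take $c>0$. The original solution has

$$\sigma_0=\frac{p(1-\gamma)}{\gamma}<d,\qquad J_s=J_0\equiv2(d-1)(\gamma-\gamma_*)(b+c)>0 .$$

Let $\theta(r)$ be smooth and nonincreasing, equal to $1$ near $r=0$ and to $0$ for $r\ge r_1$. Keep $N$ and replace $\Psi$ by $\Psi+J_0\theta$.

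The new $J$ is increasing and has $J_s=0$. Hence $h>0$ on $(0,r_+)$, and $h_s=0$ by (B.1). Equations (3.3) and (3.9) now give

$$\Gamma=\frac{dM+D}{d-1}-\mu Q=TS-2(y_+^p-b).\tag{B.3}$$

This is equality in the first bound of (3.10). As $c\to\infty$ at fixed $b$, we have $y_+\sim c^{1/d}$ and $TS\sim dc$. Therefore $\Gamma/TS\to1$, and the coefficient of $TS$ in the second bound cannot be increased.
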